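\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{idea}{Key Idea}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A1}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}
\newcommand{\R}{{\mathbf R}}
\newcommand{\fZ}{{\mathfrak Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\htau}{{\hat\tau}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\wind}{wind}
\newcommand{\Index}{\text{\rm -Index}}

\begin{document}

\begin{center}
{\bf THE CENTRE-VALUED TOEPLITZ INDEX\\ FROM THE SPECTRAL THEOREM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
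\end{center}

\noindent{\bf Abstract.}
Let $\alpha$ be a flow with generator $\delta$ on a unital $C^*$-algebra $A$, and let $\tau$ be a faithful invariant trace with values in a central subalgebra $Z$. Extending scalar theorems of Gohberg--Krein, Lesch and others, Phillips and Raeburn proved that the Toeplitz operator of an invertible $a\in\dom(\delta)$ is Fredholm relative to a centre-valued dual trace, with index $\frac{-1}{2\pi i}\tau(\delta(a)a^{-1})$. They build the trace from a theory of Hilbert algebras over an abelian von Neumann algebra, and compute the index with singular integrals. We give a short proof of the whole theorem, including the construction of the trace and the Fredholm theory, which needs neither tool. If $K$ generates the flow in the GNS representation of $\tau$, then the generator of $\R$ in the crossed product is the family $r+K$, $r\in\R$, and the dual trace is an integral over $r$. Translation by $k$ carries an interval of length $|k|$ across the origin. For this reason the traces of the two parametrix remainders are matrix elements of $K_-$ and $K_+$, and the index formula reduces to $K=K_+-K_-$. We do not assume that $Z$ has a faithful state.

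\section{FLOWS, TRACES and WINDING OPERATORS}

\noindent{\bf The Data:} As in \cite{PhR2}, a {\bf $4$-tuple} $(A,Z,\tau,\alpha)$ consists of a unital $C^*$-algebra $A$, a unital $C^*$-subalgebra $Z$ of its centre, a faithful tracial conditional expectation $\tau:A\to Z$, and a pointwise norm-continuous action $\alpha$ of $\R$ on $A$ with $\tau\circ\alpha_t=\tau$. The domain of the generator $\delta$ of $\alpha$ is a dense $*$-subalgebra. If $a\in\dom(\delta)$ is invertible in $A$, then $t\mapsto\alpha_t(a)^{-1}$ is differentiable, so $a^{-1}\in\dom(\delta)$. The {\bf winding operator} of such an $a$ is
$$\wind_\alpha(a)=\frac{1}{2\pi i}\tau(\delta(a)a^{-1})\in Z.$$

We fix any faithful unital representation of $Z$ on a Hilbert space $\cH_0$ and put $\fZ=Z''$. Identifying $\fZ$ with an $L^\infty$-space, we write $\hat\fZ_+$ for the classes of measurable functions with values in $[0,\infty]$. The next two definitions are those of \cite[III.4]{Dix} and \cite[Appendix]{PhR2}.

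\begin{defn}
Let $\cN$ be a von Neumann algebra whose centre contains $\fZ$ as a von Neumann subalgebra. A {\bf $\fZ$-trace} on $\cN$ is an additive, $\fZ_+$-homogeneous, unitarily invariant map $\phi:\cN_+\to\hat\fZ_+$. An element $x\geq0$ is {\bf $\phi$-finite} if $\phi(x)\in\fZ_+$. The trace is {\bf faithful} if it vanishes only at $0$, {\bf normal} if it preserves suprema of bounded increasing nets, and {\bf semifinite} if every nonzero $x\geq 0$ dominates a nonzero $\phi$-finite element.
\end{defn}

\begin{defn}
Let $N_T$ be the kernel projection of $T\in\cN$. Then $T$ is {\bf $\phi$-Fredholm} if $N_T$ is $\phi$-finite and the range of $T$ contains the range of $1-E$ for some $\phi$-finite projection $E$. In that case $N_{T^*}\leq E$, and
$$\phi\Index(T):=\phi(N_T)-\phi(N_{T^*})\in\fZ_{sa}.$$
\end{defn}

We use only the following elementary properties of a $\fZ$-trace \cite[I.1.6 and III.4.1]{Dix}. The set $\cN^\phi_2=\{x:\phi(x^*x)\in\fZ_+\}$ is a $*$-ideal. The products of two of its elements span an ideal $\cN^\phi$, which is also spanned by its positive part, and that positive part is the set of $\phi$-finite elements. The linear extension $\phi:\cN^\phi\to\fZ$ satisfies $\phi(xy)=\phi(yx)$ if $x,y\in\cN_2^\phi$, or if $x\in\cN$ and $y\in\cN^\phi$.

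\begin{rems*}
Our aim is Theorem 9.2 of \cite{PhR2}, restated below as Theorem \ref{index}. The only earlier proof we know is the original one, which constructs the trace in Sections 3--8 of that paper and then adapts the Hilbert transform calculation of \cite{CMX} and \cite{PhR1}. For $Z={\mathbf C}$ the theorem is due to Lesch \cite{Le} and Phillips--Raeburn \cite{PhR1}, and has a $K$-theoretic precursor in \cite{Co}. The scalar case has since been derived from Dixmier trace formulas \cite{CPS}, from the local index formula \cite{CGPRS}, \cite{An}, and, for much rougher symbols, from a noncommutative Peller criterion \cite{SS}. Those arguments obtain the dual trace from Hilbert algebras or dual weights. We use none of these results, so the scalar theorem is reproved as well. Sources for the ideas we do use are given where they occur.
\end{rems*}

\section{The GENERATOR of the FLOW}

We begin with Stinespring's construction \cite{St} for $\tau$. Inner products are linear in the second variable.

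\begin{prop}\label{gns}
There is a Hilbert space $\cH$ carrying a faithful representation of $A$, a strongly continuous unitary group $\{U_t\}$, and a faithful normal representation of $\fZ$ which commutes with both and agrees on $Z$ with that of $A$. There is also an isometry $W:\cH_0\to\cH$ such that $AW\cH_0$ is total in $\cH$ and, for $a\in A$, $z\in\fZ$, $t\in\R$,
$$W^*aW=\tau(a),\qquad zW=Wz,\qquad U_tW=W,\qquad U_taU_t^*=\alpha_t(a).$$
\end{prop}

\begin{proof}[\bf Proof]
Give the algebraic tensor product $A\odot\cH_0$ the form
$$\langle a\otimes\zeta,b\otimes\eta\rangle=\langle\zeta,\tau(a^*b)\eta\rangle.$$
It is positive, since a matrix $[\tau(a_i^*a_j)]$ is positive at every character of $Z$. Let $\cH$ be the separated completion, with $A$ acting by left multiplication, and put
$$W\zeta=1\otimes\zeta,\qquad U_t(a\otimes\zeta)=\alpha_t(a)\otimes\zeta,\qquad z(a\otimes\zeta)=a\otimes z\zeta.$$
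The form is preserved by each $U_t$ and by each unitary of $\fZ$, so these operators are all well defined and bounded. The action of $\fZ$ is normal because the functionals $z\mapsto\langle\zeta,\tau(a^*b)z\eta\rangle$ are. The two actions of $Z$ agree because $\tau$ is $Z$-linear. The four identities are immediate, and the first two give faithfulness.
\end{proof}

By Stone's theorem $U_t=e^{2\pi itK}$ with $K$ self-adjoint, and $KW=0$.

\begin{lemma}\label{K}
Let $a,b\in A$.

\noindent{\rm(1)} For every bounded Borel function $F$ on $\R$,
$$W^*bF(K)aW=W^*aF(-K)bW.$$

\noindent{\rm(2)} If $a\in\dom(\delta)$, then $aW\cH_0\subseteq\dom(K)$ and $KaW=\frac{1}{2\pi i}\delta(a)W$.
\end{lemma}

\begin{proof}[\bf Proof]
For $F(k)=e^{2\pi itk}$, item (1) reads $\tau(b\alpha_t(a))=\tau(a\alpha_{-t}(b))$, which holds because $\tau$ is an invariant trace. A matrix coefficient of either side of (1) is the integral of $F$ against a finite complex measure, and such a measure is determined by its Fourier transform. So (1) holds for all $F$. For (2), differentiate $U_taW=\alpha_t(a)W$ at $t=0$.
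\end{proof}

\section{The DUAL $\fZ$-TRACE as an INTEGRAL}

\begin{idea}
After a Fourier transform, an element $x$ of the crossed product can be thought of as a family $x(r)$ of operators on $\cH$. We take $\int W^*x(r)W\,dr$ as the definition of its trace. Scalar formulas of this kind are known: they are concrete forms of Haagerup's integral over the dual action \cite{Ha}, and Witten uses one for modular flows \cite{W}. Here the trace property follows directly from Lemma \ref{K}(1), and values in $\fZ$ cause no extra work.
\end{idea}

Let $A$ and $\fZ$ act pointwise on $L^2(\R,\cH)=L^2(\R)\otimes\cH$, and put
$$(\lambda_t\xi)(r)=e^{2\pi itr}U_t\xi(r).$$
Then $\lambda_ta\lambda_t^*=\alpha_t(a)$ and $\lambda_t=e^{2\pi itD}$, where $(f(D)\xi)(r)=f(r+K)\xi(r)$ for bounded Borel $f$. For $x\in C_c(\R,A)$ we write $\Ind(x)=\int x(t)\lambda_t\,dt$.

\begin{defn}
The {\bf crossed product} $\cM$ is the von Neumann algebra generated by $A$ and $\{\lambda_t\}$, that is, the ultraweakly closed span of the operators $a\lambda_t$.
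\end{defn}

The Fourier transform turns $\lambda_t$ into (translation by $t$)$\,\otimes\,U_t$, so $\cM$ is the usual $A''\rtimes\R$. Its centre contains $\fZ$, because $Z$ is ultraweakly dense in $\fZ$.

Let $\chi_n$ be the indicator function of $[-n,n]$, and define
$$E_n=\chi_n(D),\qquad W_n\zeta=\chi_n\otimes W\zeta,\qquad\phi_n(x)=W_n^*xW_n\quad(x\in\cM).$$
Since $KW=0$, we have $g(D)W_n\zeta=g\chi_n\otimes W\zeta$. Fubini's theorem for the spectral measure of $K$ therefore gives, for $a,b\in A$ and bounded Borel functions $f,g,h$,
\begin{equation}\label{basic}
\begin{gathered}
\phi_n\big(h(D)\,b\,f(D)\,a\,g(D)\big)=W^*bF(K)aW,\\
\text{where}\quad F(k)=\int_{-n}^nh(r)g(r)f(r+k)\,dr.
\end{gathered}
\end{equation}
In particular $\phi_n(ag(D))=\tau(a)\int_{-n}^ng$, so $\phi_n(a\lambda_t)\in\fZ$. Hence $\phi_n$ is a normal, positive, $\fZ$-linear map of $\cM$ into $\fZ$. Multiplication by $\chi_n(r)$ commutes with $\cM$, so for $x\in\cM_+$
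$$\phi_n(x)=W_{n+1}^*x^{1/2}(\chi_n\otimes1)x^{1/2}W_{n+1}\leq\phi_{n+1}(x).$$

\begin{defn}
For $x\in\cM_+$ we put $\htau(x)=\sup_n\phi_n(x)\in\hat\fZ_+$.
\end{defn}

\begin{thm}\label{trace}
The map $\htau$ is a faithful, normal, semifinite $\fZ$-trace on $\cM$. For $x,y\in C_c(\R,A)$ the operators $\Ind(x),\Ind(y)$ lie in $\cM_2^\htau$, and
\begin{equation}\label{planch}
\htau\big(\Ind(x)^*\Ind(y)\big)=\int\tau(x(t)^*y(t))\,dt.
\end{equation}
\end{thm}

\begin{proof}[\bf Proof]
Additivity, $\fZ_+$-homogeneity and normality pass from the increasing sequence $\{\phi_n\}$ to its supremum.

(i) {\bf Trace property.} We claim that
$$\phi_n(yE_mx)=\phi_m(xE_ny)\qquad(x,y\in\cM).$$
Both sides are bilinear and separately ultraweakly continuous, so we may take $x=a\lambda_s$ and $y=\lambda_tb$. Put $g(r)=\chi_n(r)e^{2\pi i(s+t)r}$, so that $xE_ny=ag(D)b$. By \eqref{basic} the two sides are $W^*bF(K)aW$ and $W^*aG(K)bW$, where
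$$F(k)=\int g(r)\chi_m(r+k)\,dr,\qquad G(k)=\int\chi_m(r)g(r+k)\,dr=F(-k).$$
The claim now follows from Lemma \ref{K}(1). Since $E_m\uparrow1$, it gives
$$\htau(x^*x)=\sup_{n,m}\phi_n(x^*E_mx)=\sup_{n,m}\phi_m(xE_nx^*)=\htau(xx^*).$$
Taking $x=uy^{1/2}$, with $u$ unitary and $y\geq0$, yields unitary invariance.

(ii) {\bf Semifiniteness.} We have $\htau(E_m)=2m$. For $x\geq0$ the operators $x^{1/2}E_mx^{1/2}$ increase to $x$, and their traces are $\htau(E_mxE_m)\leq2m\|x\|$.

(iii) {\bf Faithfulness.} Suppose $\htau(x^*x)=0$. For every $y\in\cM$,
$$\htau(y^*x^*xy)=\htau(xyy^*x^*)\leq\|y\|^2\htau(xx^*)=0,$$
so $xyW_n=0$. With $y=ag(D)$ this says that $x$ kills the vectors $g\chi_n\otimes aW\zeta$. These are total, so $x=0$.

(iv) {\bf Formula \eqref{planch}.} We have
$$(\Ind(x)W_n\zeta)(r)=\chi_n(r)\int e^{2\pi itr}x(t)W\zeta\,dt.$$
By Plancherel's theorem $\|\Ind(x)W_n\zeta\|^2$ increases to $\int\langle\zeta,\tau(x(t)^*x(t))\zeta\rangle\,dt$. This proves \eqref{planch} for $y=x$, and polarization gives the rest.
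\end{proof}

The proof of the index formula does not use the next proposition. It serves only to check that our algebra and trace are the ones meant in \cite{PhR2}.

\begin{prop}\label{unique}
Let $\widetilde\cM$ be a von Neumann algebra generated by a unital covariant representation $(\tilde\pi,\tilde\lambda)$ of $(A,\R,\alpha)$. Suppose that $\fZ$ is a von Neumann subalgebra of its centre, that $\tilde\pi(z)=z$ for $z\in Z$, and that $\widetilde\cM$ has a faithful normal $\fZ$-trace $\sigma$ satisfying the analogue of \eqref{planch}. Then $a\lambda_t\mapsto\tilde\pi(a)\tilde\lambda_t$ extends to an isomorphism $\cM\to\widetilde\cM$ carrying $\htau$ to $\sigma$.
\end{prop}

\begin{proof}[\bf Proof]
Let $\cR\subseteq\cM\oplus\widetilde\cM$ be the von Neumann algebra generated by the direct sum of the two covariant representations. In this proof $a,\lambda_t,D,E_n$ and $\Ind$ refer to that direct sum. The two coordinate maps are normal surjections, and they pull $\htau$ and $\sigma$ back to normal $\fZ$-traces $\sigma_1,\sigma_2$ on $\cR$. Their kernels are $\{x:\sigma_j(x^*x)=0\}$, so it is enough to show that $\sigma_1=\sigma_2$.

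Fix $n$ and a nonzero $f\geq0$ in $C_c(\R)$ supported in $|t|<1/(4n)$. Put $e=\Ind(f)$. The function $r\mapsto\int f(t)e^{2\pi itr}dt$ has no zero in $[-n,n]$, so $E_n\in\cR e$. The maps $x\mapsto\sigma_j(e^*xe)$ are bounded and normal. By \eqref{planch} they agree at $x=a\lambda_t$, since $a\lambda_te=\Ind(f(\cdot-t)a)$. Hence they agree on $\cR$, and so $\sigma_1(E_nxE_n)=\sigma_2(E_nxE_n)$ for all $x$. Finally, for $x\geq0$,
$$\sigma_j(x)=\sup_n\sigma_j(x^{1/2}E_nx^{1/2})=\sup_n\sigma_j(E_nxE_n),$$
which is independent of $j$.
\end{proof}

\section{The INDEX THEOREM}

We now have the algebra $\cM$, generated by $A$ and $e^{2\pi itD}$, and a trace $\htau$ on it which can be evaluated by \eqref{basic}.

\begin{defn}
Let $P=1_{[0,\infty)}(D)$ and $Q=1-P$. Give $\cN=P\cM P$ the restriction of $\htau$. The {\bf Toeplitz operator} with symbol $a\in A$ is $T_a=PaP\in\cN$.
\end{defn}

Here $\fZ$ is identified with $\fZ P$, as it may be since $\phi_1(zP)=z$.

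\begin{thm}[Phillips--Raeburn]\label{index}
Let $(A,Z,\tau,\alpha)$ be a $4$-tuple and let $a\in\dom(\delta)$ be invertible. Then $T_a$ is $\htau$-Fredholm in $\cN$, and
$$\htau\Index(T_a)=\frac{-1}{2\pi i}\tau(\delta(a)a^{-1}).$$
\end{thm}

\begin{rem*}
In \cite{PhR2} the crossed product acts on a self-dual $\fZ$-module and carries a faithful normal $\fZ$-trace satisfying \eqref{planch}. Proposition \ref{unique} identifies that pair with $(\cM,\htau)$, for every choice of $\fZ$ allowed there. The projections correspond too: by Dirichlet's integral, $2P-1=\operatorname{sgn}(D)$ is the strong principal value of $\int(\pi it)^{-1}\lambda_t\,dt$, which is the operator $H$ of \cite[Lemma 8.9]{PhR2}.
\end{rem*}

\begin{idea}
On the circle, the two Hankel operators with symbol $\sum a_kz^k$ have squared Hilbert--Schmidt norms $\sum k_\pm|a_k|^2$, where $k_\pm=\max(\pm k,0)$. For a smooth unitary symbol their difference $\sum k|a_k|^2$ is the winding number. This is classical; see \cite{Ka} for the degree formula and \cite{TWZ} for a proof of the block Toeplitz index theorem through Fourier series and Hankel operators. Formula \eqref{basic} makes the same count work for any flow, with the spectral measure of $K$ in place of the Fourier coefficients.
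\end{idea}

\begin{lemma}\label{hankel}
If $a,b\in\dom(\delta)$, then $QaP$ and $PaQ$ lie in $\cM_2^\htau$, and
$$\htau(PbQaP)=W^*bK_-aW,\qquad\htau(QbPaQ)=W^*bK_+aW.$$
\end{lemma}

\begin{proof}[\bf Proof]
The intervals $\{r\in[0,n]:r+k<0\}$ and $\{r\in[-n,0):r+k\geq0\}$ have lengths $\min(n,k_-)$ and $\min(n,k_+)$. So \eqref{basic} gives
\begin{align*}
\phi_n(Pa^*QaP)&=W^*a^*\min(n,K_-)\,aW,\\
\phi_n(Qa^*PaQ)&=W^*a^*\min(n,K_+)\,aW.
\end{align*}
By Lemma \ref{K}(2), $KaW$ is everywhere defined and bounded, and hence so are $K_\pm aW$. The right-hand sides therefore increase to the bounded operators $W^*a^*K_\mp aW$. This proves the first assertion, and the two formulas when $b=a^*$. The general case follows by polarization.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{index}]
Put $b=a^{-1}\in\dom(\delta)$. The identity of $\cN$ is $P$, and by Lemma \ref{hankel} the remainders
$$R_1=P-T_bT_a=(PbQ)(QaP),\qquad R_2=P-T_aT_b=(PaQ)(QbP)$$
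lie in $\cN^\htau$. Moreover $\htau(R_2)=\htau(QbPaQ)$. By Theorem A1(1) of the Appendix, $T_a$ is $\htau$-Fredholm with index
$$\htau(R_1)-\htau(R_2)=W^*b(K_--K_+)aW=-W^*bKaW.$$
By Lemma \ref{K}(2) this equals $\frac{-1}{2\pi i}\tau(b\,\delta(a))=\frac{-1}{2\pi i}\tau(\delta(a)a^{-1})$.
\end{proof}

\begin{cor}
For every invertible $u\in A$ the operator $T_u$ is $\htau$-Fredholm. The map $u\mapsto-\htau\Index(T_u)$ takes values in $Z_{sa}$, and is the unique locally constant extension of $\wind_\alpha$ to $A^{-1}$.
\end{cor}

\begin{proof}[\bf Proof]
Let $B_u$ be the open ball of radius $1/(2\|u^{-1}\|)$ about $u$. Each $a\in B_u$ is invertible, with $\|a^{-1}\|\leq2\|u^{-1}\|$. If also $a\in\dom(\delta)$, then Theorem A1(2) applies with $T=T_a$, $S=T_{a^{-1}}$ and $X=T_{u-a}$. So $T_u$ is $\htau$-Fredholm with index $-\wind_\alpha(a)$, which lies in $Z$ and, being an index, is self-adjoint. For $v\in B_u$ we can choose $a\in B_u\cap B_v$, so the index is constant on $B_u$. Uniqueness follows from the density of $\dom(\delta)$.
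\end{proof}

\section{EXAMPLES}

\noindent{\bf 1. The circle.} Let $A=C({\mathbf T})$ and $Z={\mathbf C}$, with the Haar trace and $\alpha_t(z^k)=e^{2\pi ikt}z^k$. Then $\cH=L^2({\mathbf T})$ and $Kz^k=kz^k$. For $b=a^*$ the traces in Lemma \ref{hankel} are the sums $\sum k_\mp|a_k|^2$ of Key Idea 2.

\noindent{\bf 2. Central frequencies.} Let $v\in A$ be a unitary with $\alpha_t(v)=e^{-2\pi it\eta}v$ for some $\eta\in Z_{sa}$. The symbols in the Kronecker, noncommutative torus and Heisenberg examples of \cite{PhR2} all have this form. Since $v^*\lambda_tv=e^{-2\pi it\eta}\lambda_t$, the projections $v^*Pv$ and $vPv^*$ commute with $P$. Thus $T_v$ is a partial isometry, and $R_1,R_2$ are the kernel projections of $T_v,T_v^*$. From $U_tvW=vWe^{-2\pi it\eta}$ we get $K_\mp vW=vW\eta_\pm$. So the kernel has trace $\eta_+$, the cokernel has trace $\eta_-$, and the index is $\eta$.

\section*{APPENDIX: The INDEX from a PARAMETRIX}

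Part (1) below is the Calder\'on--H\"ormander formula \cite{Ho}, whose $\fZ$-valued form is stated in \cite[Theorem A3]{PhR2}. Part (2) is the usual stability of the index. We prove both directly, so that Breuer's Fredholm theory is not needed.

\begin{thmA}
Let $\phi$ be a normal $\fZ$-trace on a von Neumann algebra $\cN$. Suppose that $S,T\in\cN$, and that $R_1=1-ST$ and $R_2=1-TS$ lie in $\cN^\phi$.

\noindent{\rm(1)} $T$ is $\phi$-Fredholm, and $\phi\Index(T)=\phi(R_1)-\phi(R_2)$.

\noindent{\rm(2)} If $X\in\cN$ and $\|X\|\,\|S\|<1$, then $T+X$ is $\phi$-Fredholm with the same index.
\end{thmA}

\begin{proof}[\bf Proof]
(1) The projections $N_T=R_1N_T$ and $N_{T^*}=N_{T^*}R_2$ lie in the ideal $\cN^\phi$. For $c>0$ let $h_c(s)=1/s$ if $s>c$ and $h_c(s)=0$ otherwise, and put $G_c=T^*h_c(TT^*)=h_c(T^*T)T^*$. As $c\downarrow0$,
$$G_cT=1_{(c,\infty)}(T^*T)\uparrow1-N_T,\qquad TG_c=1_{(c,\infty)}(TT^*)\uparrow1-N_{T^*}.$$
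The projection $E=1-TG_c$ satisfies $\|ET\|^2\leq c$ and $ER_2=E(1-ETS)$. When $c\|S\|^2<1$ it follows that $E=ER_2(1-ETS)^{-1}\in\cN^\phi$. Since $1-E=TG_c$, the range of $1-E$ lies in that of $T$, on any space or module where $\cN$ acts. So $T$ is $\phi$-Fredholm.

From $TR_1=R_2T$ we get
$$\phi(G_cTR_1)=\phi(G_cR_2T)=\phi(TG_cR_2).$$
For $R\in\cN^\phi$ the map $x\mapsto\phi(xR)$ is ultraweakly continuous, because for $R\geq0$ it is the normal positive map $x\mapsto\phi(R^{1/2}xR^{1/2})$. Letting $c\downarrow0$ therefore gives $\phi(R_1)-\phi(N_T)=\phi(R_2)-\phi(N_{T^*})$.

(2) Put $S'=(1+SX)^{-1}S=S(1+XS)^{-1}$ and $Y=X(1+SX)^{-1}=(1+XS)^{-1}X$. Then
\begin{align*}
1-S'(T+X)&=(1+SX)^{-1}R_1=R_1-SYR_1,\\
1-(T+X)S'&=R_2(1+XS)^{-1}=R_2-R_2YS,
\end{align*}
and both lie in $\cN^\phi$. Since $R_1S=SR_2$, we have $\phi(SYR_1)=\phi(SR_2Y)=\phi(R_2YS)$. Now apply (1) to $S'$ and $T+X$.
\end{proof}

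\end{document}
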